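\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gj}{\Gamma_{\mathrm{jun}}}
\newcommand{\NKS}{\mathrm{N}_{KS}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hg}{Hg}
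\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Kummer structures in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kummer structure on a compact complex manifold $X$ is an isomorphism class of
pairs $(A,G)$ such that $A/G$ is bimeromorphic to $X$, where $A$ is a complex
torus and $G$ a finite automorphism group without translations. We prove that a
manifold of non-negative Kodaira dimension has finitely many Kummer structures,
and that their tori are isogenous. More precisely, up to isogenies of degree
bounded in terms of $\dim X$, one passes from one torus to another by replacing
some two-dimensional algebraic factors with Fourier--Mukai partners. When $X$ has
no holomorphic $2$-form, for example when it is a strict Calabi--Yau manifold of
dimension at least three, the number of Kummer structures is bounded in terms of
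the dimension. The group is not determined by $X$: Beauville's rigid threefold
has Kummer structures with groups of order $3$ and $12$.
\end{abstract}

\maketitle

\section{Introduction}

Following Ueno \cite[Section 16]{Ue}, a compact complex manifold $X$ is called a
generalized Kummer manifold if it is bimeromorphic to the quotient of a complex
torus $A$ by a finite group $G$ of biholomorphisms. After dividing $A$ by the
translations in $G$, one may suppose that $G$ contains no non-trivial
translation. We call the isomorphism class of such a pair $(A,G)$ a \emph{Kummer
structure} on $X$, and we write $\NKS(X)$ for the number of these classes.
Neither the group nor a polarization is fixed in this definition.

Shioda asked whether a Kummer variety determines its torus (see \cite{HLOY}).
Gritsenko and Hulek \cite{GH} showed that it does not for $G=\{\pm1\}$ acting on
an abelian surface. Hosono, Lian, Oguiso and Yau \cite{HLOY} then proved that two
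abelian surfaces have the same Kummer surface exactly when they are
Fourier--Mukai partners; these partners are finite in number, but the number is
unbounded. For groups of order $3$ and algebraic K3 surfaces of Picard number
$19$, Roulleau \cite{Ro} proved that the torus is determined up to duality, and
related the number of structures, which is again unbounded, to the elliptic
points of a Shimura curve.

These results rest on the Torelli theorem for K3 surfaces. Here we treat the
problem for all finite groups and in all dimensions, where no such theorem is
available. The tori need not be algebraic.

\begin{thm}\label{thm:finite}
Let $X$ be a compact complex manifold with $\kappa(X)\geq0$. Then $\NKS(X)$ is
finite. If $(A,G)$ and $(B,H)$ are Kummer structures on $X$, the tori $A$ and $B$
are isogenous.
\end{thm}

A quotient of an abelian variety has $\kappa\geq0$ if and only if it is not
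uniruled \cite[Theorem 2]{KL}. The hypothesis cannot be dropped, since
$E/\{\pm1\}\simeq\PP^1$ for every elliptic curve $E$. Our main result describes
the possible tori.

\begin{thm}\label{thm:main}
For every $n$ there is a constant $c(n)$ with the following property. Let $(A,G)$
and $(B,H)$ be Kummer structures on an $n$-dimensional manifold $X$ with
$\kappa(X)\geq0$. There exist a complex torus $C$, abelian surfaces
$S_1,\dots,S_k$ (with $k\geq0$), a Fourier--Mukai partner $S_i'$ of each $S_i$,
and isogenies
\[
C\times S_1\times\dots\times S_k\to A,\qquad
C\times S_1'\times\dots\times S_k'\to B
\]
of degree at most $c(n)$.
\end{thm}

Conversely, for any such $C,S_i,S_i'$, the quotients of the two products by
$\{\pm1\}^k$ are bimeromorphic, by \cite{HLOY}. So Theorem \ref{thm:main} answers
Shioda's question up to isogenies of bounded degree: the phenomenon found for
Kummer surfaces is the only unbounded ambiguity on the torus, in any dimension.
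In the absence of $2$-forms, we obtain a uniform bound on the number of
structures.

\begin{thm}\label{thm:uniform}
For every $n$ there is a constant $c'(n)$ such that, if $\dim X=n$,
$\kappa(X)\geq0$ and $h^{2,0}(X)=0$, then $\NKS(X)\leq c'(n)$, and the tori of
any two Kummer structures on $X$ are related by an isogeny of degree at most
$c'(n)$.
\end{thm}

One might expect uniqueness for a strict Calabi--Yau threefold. It already fails
for Beauville's threefold $X_3$ \cite{Be}, the three-dimensional analogue of the
surfaces of \cite{Ro}. We show in Proposition \ref{prop:example} that $X_3$ has
Kummer structures with groups of order $3$ and $12$, and birational automorphisms
that do not lift to the torus.

Let us indicate the closest earlier work in higher dimension. Namikawa \cite{Na}
showed that the generalized Kummer fourfolds of a torus and of its dual need not
be bimeromorphic. Oguiso and Sakurai \cite{OS} and Gachet \cite{Ga} study
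quotients by groups acting freely in codimension $2$; when such a quotient has a
Calabi--Yau resolution, Gachet proves that $A$ is isogenous to a power of one of
two elliptic curves. The use of elements of age $1$ goes back to Reid and
Ito--Reid \cite{Re,IR}, see also \cite{Ya}, and lists of eigenvalues like that of
Lemma \ref{lem:support} are in \cite{KL,Ga}. Serebrennikov \cite{Se} proved that
a birational class contains finitely many $K$-trivial models with a polarization
of bounded degree. Such a bound is not given in Theorem \ref{thm:finite}, but his
result is one step (Lemma \ref{lem:fibre}) in our proof of Theorem
\ref{thm:uniform}.

In Section \ref{sec:junior} we decompose two bimeromorphic quotients
simultaneously into a torus and primitive factors, and we show that the
non-algebraic primitive factors are isomorphic. In Section \ref{sec:hodge} we
prove the isogeny statement, using a trace form on the Lie algebra of the Hodge
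group. Section \ref{sec:sympl} deals with the symplectic factors, which produce
the Fourier--Mukai partners. Section \ref{sec:moduli} deals with the remaining
factors and proves Theorem \ref{thm:uniform}. In Section \ref{sec:number} we
complete the proofs of Theorems \ref{thm:finite} and \ref{thm:main} and study
$X_3$.

\section{Junior elements and decomposition of torus quotients}\label{sec:junior}

\subsection{Notations, conventions}

A \emph{pair} $(A,G)$ is a torus $A=V/\Lambda$ with a finite group $G$ of
biholomorphisms containing no non-trivial translation. An isomorphism of pairs is
a biholomorphism conjugating the groups. The group $G$ acts faithfully on $V$ and
$\Lambda$ by its linear parts, and $g-1$ always refers to the linear part of $g$.
We put $V_g=(g-1)V$ and $A_g=(g-1)A$. We denote by $\Gamma$ the group of affine
transformations of $V$ that lift elements of $G$, so that $A/G=V/\Gamma$.

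Holomorphic forms and the Kodaira dimension of $A/G$ are those of a resolution.
The holomorphic $p$-forms on $A/G$ are the $G$-invariant constant $p$-forms on
$V$ \cite{Fr}.

The word \emph{bounded} means bounded in terms of the dimension $n$ only. We
write $A\approx B$ if there is an isogeny $A\to B$ of bounded degree. Up to
changing the bound, this relation is symmetric and transitive, and a given $A$ is
related to a bounded number of tori. By the Jordan--Zassenhaus theorem, there are
finitely many possibilities for the integral representation $(\Lambda,G)$. Hence
any quantity that depends only on $(\Lambda,G)$ and on a subset of $G$ takes
finitely many values.

For a smooth projective variety $Z$, let $T^p(Z)$ be the smallest primitive
sub-Hodge structure of $H^p(Z,\ZZ)/\text{torsion}$ whose complexification
contains $H^{p,0}(Z)$. Pull-back by a birational morphism identifies these
lattices and preserves intersection numbers. For an abelian surface $S$, the
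lattice $T(S)=T^2(S)$ is the transcendental lattice. A \emph{Fourier--Mukai
partner} of $S$ is an abelian surface $S'$ with $T(S')$ Hodge isometric to
$T(S)$. There are finitely many of them \cite[Proposition 5.3]{BM}.

\subsection{Crepant divisors and covers}

Let $\gamma\in\Gamma$ have a fixed point, and let $e^{2\pi i\theta_k}$, with
$0\leq\theta_k<1$, be the eigenvalues of its linear part. One defines
$\age(\gamma)=\sum\theta_k$, and $\gamma$ is called \emph{junior} if its age is
$1$. Let $\Gj$ be the normal subgroup of $\Gamma$ generated by the junior
elements, and let $J\subset G$ be the set of their images.

The tensor $\eta=(dz_1\wedge\dots\wedge dz_n)^{\otimes|G|}$ descends to a
meromorphic pluricanonical form on $X=A/G$. For a prime divisor $D$ on a smooth
model of $X$, put $a(D)=1+\mathrm{ord}_D(\eta)/|G|$. A holomorphic pluricanonical
form pulls back to a constant one on $A$. Thus $\kappa(X)\geq0$ if and only if
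$a(D)\geq1$ for all $D$, and in that case $a(D)$ depends only on the
bimeromorphic class of $X$, not on the Kummer structure. We then say that $D$ is
\emph{crepant} if $a(D)=1$.

Let us recall Reid's computation \cite{Re,IR}. Take a $G$-stable sub-lattice
$\Lambda'\subset\Lambda$ of finite index, and a prime divisor $D'$ on a model of
$V/\Lambda'$ lying above $D$. Its inertia group in $\Gamma/\Lambda'$ is cyclic,
of order $r$ say, and $a(D)=a(D')/r$ by the Hurwitz formula.
\begin{enumerate}
\item[(i)] If $r>1$, the inertia group is generated by the class of an element
$\gamma$ with a fixed point and with $\age(\gamma)\leq a(D)$. Indeed, take the
generator that acts by $e^{2\pi i/r}$ in the direction normal to $D'$, and
eigen-coordinates $z_k$ centered at the image of a general point of $D'$. Then
$\mathrm{ord}_{D'}(z_k)\equiv r\theta_k \bmod r$, so that
$a(D')\geq\sum\mathrm{ord}_{D'}(z_k)\geq r\age(\gamma)$.
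\item[(ii)] Every $\gamma\neq1$ with a fixed point lies in the inertia group of a
divisor $D'$ with $a(D)\leq\age(\gamma)$. One obtains $D'$ by blowing up the
fixed locus with weights proportional to the non-zero $\theta_k$.
\end{enumerate}
In particular, $\kappa(X)\geq0$ if and only if every $\gamma\neq1$ with a fixed
point has age at least $1$. \emph{From now on, all pairs satisfy this condition.}
Then $\Gamma$ acts freely outside a subset of codimension $\geq2$, the space $X$
has canonical singularities, and $K_X$ is torsion.

We call a finite connected normal Galois cover of $X$ \emph{admissible} if the
induced covers of the smooth models of $X$ are unramified along all crepant
divisors. Bimeromorphic quotients have the same admissible covers, up to
bimeromorphic equivalence.

\begin{lem}\label{lem:covers}
The admissible covers of $X$ are the spaces $V/\Delta$, where $\Delta$ is a
normal subgroup of finite index in $\Gamma$ that contains $\Gj$.
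\end{lem}

\begin{proof}
The prime divisors of $X$ itself are crepant. By purity, an admissible cover is
\'etale over $V^\circ/\Gamma$, where $V^\circ$ is the locus on which $\Gamma$
acts freely. As $V^\circ$ is simply connected, the cover is $V/\Delta$ with
$\Delta$ normal of finite index. Put $\Lambda'=\Lambda\cap\Delta$. The cover
$V/\Delta$ is unramified along $D$ if and only if the inertia groups above $D$
lie in $\Delta/\Lambda'$. By (i), a non-trivial inertia group above a crepant
divisor is generated by a junior element. By (ii), every junior element lies in
such a group.
\end{proof}

\subsection{Reduction to primitive pairs}

\begin{defn}
A pair of positive dimension is \emph{primitive} if $\Gamma=\Gj$ and there is no
$G$-stable subspace $0\neq W\neq V$ such that $\det(g|_W)=1$ for all $g\in G$.
\end{defn}

For a primitive pair one has $G\subset SL(V)$, $V^G=0$ and $V=\sum_{g\in J}V_g$.

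\begin{prop}\label{prop:decomp}
Let $(A,G)$ and $(B,H)$ have bimeromorphic quotients. There exist a torus $C_0$
and primitive pairs $(A_i,G_i)$, $(B_i,H_i)$ such that $A_i/G_i$ is bimeromorphic
to $B_i/H_i$ and
\[
A\approx C_0\times\prod A_i,\qquad B\approx C_0\times\prod B_i .
\]
When $(A,G)$ is fixed, $C_0$ and the pairs $(A_i,G_i)$ belong to finitely many
isomorphism classes.
\end{prop}

\begin{proof}
Write $V=V_0\oplus V_1$, where $V_0$ is the space fixed by $J$ and
$V_1=\sum_{g\in J}V_g$. Both subspaces are rational and $G$-stable. A junior
element has a fixed point, so its translation part lies in $V_1$. Thus $\Gj$ acts
on $V_0\times V_1$ through the second factor only. Taking commutators with
translations, we see that $\Gj$ contains the lattice $\sum_{g\in J}(g-1)\Lambda$
of $V_1$. With $\Lambda_0=\Lambda\cap V_0$, the normal subgroup
$\Lambda_0\times\Gj$ therefore has bounded index in $\Gamma$. It defines an
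admissible cover.

The pair $(B,H)$ gives in the same way a second admissible cover of bounded
degree. The compositum of the two is admissible, of bounded degree. By Lemma
\ref{lem:covers} it corresponds to a group between $\Gj$ and
$\Lambda_0\times\Gj$. Hence it is $C_0\times X_1$, where $C_0$ is a cover of
bounded degree of the torus $V_0/\Lambda_0$ and $X_1=V_1/\Gj$. It is also
bimeromorphic to the analogous product $C_0'\times X_1'$ for $(B,H)$. Since $X_1$
and $X_1'$ have no holomorphic $1$-form, the projections to $C_0$ and $C_0'$ are
the Albanese maps. So $C_0\simeq C_0'$, and the fibers $X_1$, $X_1'$ are
bimeromorphic. As $A\approx C_0\times V_1/(\Gj\cap\Lambda)$, and similarly for
$B$, we are reduced to the case where $X=V/\Gamma$ and $X'=V'/\Gamma'$ are
bimeromorphic, with $\Gamma$ and $\Gamma'$ generated by junior elements.

Suppose that one of the pairs, say the first, has positive dimension and is not
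primitive. Let $W$ be a subspace as in the definition and $W^\perp$ a $G$-stable
complement. A junior element has integral age on $W$ and on $W^\perp$, so it is
the identity on one of the factors of $W\times W^\perp$. Therefore $\Gamma$, $A$
and $X=Y_1\times Y_2$ split as products, and the two factors of $\Gamma$ are
generated by junior elements.

The volume form of $Y_2$ gives a holomorphic form on $X$, which is decomposable
at a general point. On $X'$ it corresponds to an invariant decomposable constant
form. The kernel $W'$ of that form is $H$-stable, of dimension $\dim W$, and $H$
has trivial determinant on $V'/W'$, hence on $W'$. So $X'=Y_1'\times Y_2'$ splits
in the same way. The general leaves of the kernel of the form are the fibers of
the second projections. Thus the bimeromorphic map respects these projections,
and $Y_k$ is bimeromorphic to $Y_k'$ for $k=1,2$. We conclude by induction on the
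dimension. For the last assertion, note that each $(A_i,G_i)$ is determined by a
subset of $J$, and that $C_0\approx V_0/\Lambda_0$.
\end{proof}

\subsection{Non-algebraic primitive pairs}

If $(A,G)$ has no non-zero invariant holomorphic $2$-form, then $H^2(A,\RR)^G$ is
of type $(1,1)$ and contains a K\"ahler class, so $A$ is algebraic.

Suppose that $(A,G)$ is primitive and has such a form $\sigma$. Let $W\neq V$ be
a $G$-stable subspace. A $G$-stable complement in $W$ to the kernel of
$\sigma|_W$ has trivial determinant, so it is zero: $W$ is isotropic. The same
argument applied to $V$ shows that $\sigma$ is non-degenerate. Every pencil of
$2$-forms has a degenerate member, so $\sigma$ is unique up to a scalar. We say
that such a primitive pair is \emph{symplectic}.

\begin{prop}\label{prop:nonalg}
Let $(A,G)$ and $(B,H)$ be primitive pairs with bimeromorphic quotients. If $A$
is not algebraic, the two pairs are isomorphic.
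\end{prop}

\begin{proof}
Let $A\to A^a=A/F$ be the algebraic reduction: $A^a$ is an abelian variety, and
all meromorphic functions and divisors on $A$ come from $A^a$
\cite[Chapter 2]{BL}. The dimension of $A^a$ is the algebraic dimension of the
quotient, so it equals $\dim B^a$. It suffices to lift the bimeromorphic map to
the tori, since a bimeromorphic map between tori is an isomorphism.

Suppose $A^a=0$. The quotients contain no divisor, so they are isomorphic outside
analytic subsets of codimension $\geq2$, which we take to contain the branch
loci. The fundamental groups of the complements are $\Gamma$ and $\Gamma'$. By
Bieberbach's theorem an isomorphism between these groups preserves the
translation lattices, so the map lifts.

Suppose $A^a\neq0$. The pair is symplectic, and the tangent space $W$ of $F$ is a
non-zero proper $G$-stable subspace. Both $W$ and a stable complement are
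isotropic, so $V\simeq W\oplus W^*$. Hence $G$ acts faithfully on $W$ and on
$A^a$. The map $X=A/G\to A^a/G$ is the algebraic reduction of $X$. Over the open
set $\Omega$ where $A^a\to A^a/G$ is \'etale, it is a bundle with fiber $F$, and
its monodromy on $H_1(F,\ZZ)$ is $\pi_1(\Omega)\to G\subset GL(W)$. The cover
$A^a\to A^a/G$ is thus the one defined by the kernel of the monodromy, so it is a
bimeromorphic invariant of $X$. Since $A$ is bimeromorphic to the main component
of $X\times_{A^a/G}A^a$, and likewise for $B$, the map lifts.
\end{proof}

\section{Hodge theory: the isogeny class of $A$}\label{sec:hodge}

The aim of this section is the second assertion of Theorem \ref{thm:finite}:

\begin{thm}\label{thm:isogeny}
If $(A,G)$ and $(B,H)$ have bimeromorphic quotients, then $A$ and $B$ are
isogenous.
\end{thm}

\subsection{The simple factors of a primitive pair}

Let $\cE$ be the class formed by the elliptic curves and by the simple abelian
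surfaces with complex multiplication (CM) by a cyclic quartic field.

\begin{lem}\label{lem:support}
Suppose that $A$ is algebraic and let $g\in J$. Then $A_g$ is a simple abelian
surface, or it is isogenous to a product of members of $\cE$.
\end{lem}

\begin{proof}
If $g$ has two conjugate non-real eigenvalues, or has the eigenvalue $-1$ twice,
these contribute $1$ to the age. Then $\dim A_g=2$ and we are done.

Otherwise, decompose $A_g$ up to isogeny according to the order $d$ of the
eigenvalues. The part with $d=2$ has dimension at most $1$. For $d\geq3$, the
homology of the corresponding part is a $\QQ(\zeta_d)$-vector space, of dimension
$k$ say. The multiplicities of two conjugate eigenvalues add up to $k$, and one
of them is $0$. So this part is isogenous to the $k$-th power of an abelian
variety with a CM type $\Phi\subset(\ZZ/d\ZZ)^*$. It contributes
$k\sum_{a\in\Phi}a/d\geq k\,s(d)$ to the age, where $s(d)$ is the sum of the
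fractions $a/d<1/2$ with $a>0$ prime to $d$.

The parts with $\varphi(d)\leq4$ have their simple factors in $\cE$, because a
biquadratic field has no primitive CM type. Their total contribution to the age
lies in $\frac1{120}\ZZ$, and it is $0$ or at least $1/6$.

Suppose that some $d$ with $\varphi(d)\geq6$ occurs. From
$x\geq\sin^2(\pi x)/\pi$ we get $s(d)\geq(\varphi(d)-\mu(d))/4\pi$, where $\mu$
is the M\"obius function. So $\varphi(d)\leq12$. For
$d=11,13,21,22,26,28,30,36,42$ one finds respectively
\[
d\,s(d)=15,\ 21,\ 30,\ 25,\ 36,\ 42,\ 32,\ 54,\ 66,
\]
which excludes these values. For the others, here are all the types with
$\sum_{a\in\Phi}a\leq d$, together with the remainder $1-\sum_{a\in\Phi}a/d$:
\[
\begin{array}{|c|l|l|}
\hline
d&\Phi&\text{remainder}\\ \hline
7&\{1,2,3\},\ \{1,2,4\}&1/7,\ 0\\
9&\{1,2,4\},\ \{1,2,5\}&2/9,\ 1/9\\
14&\{1,3,5\},\ \{1,3,9\}&5/14,\ 1/14\\
15&\{1,2,4,7\},\ \{1,2,4,8\}&1/15,\ 0\\
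16&\{1,3,5,7\}&0\\
18&\{1,5,7\},\ \{1,5,11\}&5/18,\ 1/18\\
20&\{1,3,7,9\}&0\\
24&\{1,5,7,11\}&0\\ \hline
\end{array}
\]
Each type contributes more than $1/2$. So only one occurs, with $k=1$, and the
remainder comes from the parts with $\varphi(d)\leq4$. By the previous paragraph
it must be $0$. For $d=7,15,20,24$ the type is then a subgroup of index $2$, so
it is induced from an imaginary quadratic field. For $d=16$ it is stable under
multiplication by $7$, so it is induced from a cyclic quartic field.
\end{proof}

\begin{lem}\label{lem:factors}
Let $(A,G)$ be primitive and algebraic. Either all simple factors of $A$ are in
$\cE$, or $A$ is isogenous to a power of a simple surface.
\end{lem}

\begin{proof}
We have $A=\sum_{g\in J}A_g$. By Lemma \ref{lem:support}, a simple factor
$S\notin\cE$ is a surface. Let $W$ be the tangent space of the $S$-isotypic part
of $A$, which is $G$-stable. For $g\in J$, either $A_g$ is isogenous to $S$ and
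$V_g\subset W$, or $A_g$ has no factor $S$ and $g$ is trivial on $W$. In both
cases $\det(g|_W)=1$. Hence $W=V$.
\end{proof}

\subsection{The trace form}

Let $A,B$ be abelian varieties of dimension $n$, and let $\fg$ be the Lie algebra
of the Hodge group $\Hg(A\times B)$. It is the smallest rational Lie algebra of
endomorphisms of $H^1(A\times B,\QQ)$ whose complexification contains the
operator $h$ equal to $1$ on $H^{1,0}$ and to $-1$ on $H^{0,1}$
\cite[(1.3)]{MZ}. For an isogeny factor $S$ of $A\times B$, define an invariant
form on $\fg$ by
\[
q_S(x,y)=\Tr\bigl(xy\,|\,H^1(S,\QQ)\bigr).
\]
Since $\Hg(S)$ is reductive, the kernel of $q_S$ is the kernel of the action of
$\fg$ on $H^1(S,\QQ)$.

\begin{lem}\label{lem:trace}
If the rational Hodge structures $T^n(A)_\QQ$ and $T^n(B)_\QQ$ are isomorphic,
then $q_A=q_B$.
\end{lem}

\begin{proof}
Let $x\in\fg_\CC$ commute with $h$. Its trace on $H^1(A)$ is zero, so it acts on
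the line $H^{n,0}(A)$ by $\Tr(x|H^{1,0}(A))=\frac12q_A(h,x)$. An isomorphism of
Hodge structures is $\fg$-equivariant, hence $q_A(h,x)=q_B(h,x)$. By invariance,
both sides vanish for $x\in[h,\fg_\CC]$. As $h$ is semisimple, it lies in the
kernel of $q_A-q_B$. That kernel is an ideal defined over $\QQ$, so it is all of
$\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isogeny}]
By Propositions \ref{prop:decomp} and \ref{prop:nonalg}, we may suppose that the
pairs are primitive and algebraic. Let $Z$ be a smooth projective model of the
quotients. Since $h^{n,0}(Z)=1$, pull-back gives
$T^n(A)_\QQ\simeq T^n(Z)_\QQ\simeq T^n(B)_\QQ$. Thus $q_A=q_B$.

Suppose that one of the two varieties, say $A$, is isogenous to a power of a
simple surface $S$. Let $S'$ be a simple factor of $B$; its dimension is at most
$2$ by Lemma \ref{lem:factors}. For non-isogenous simple abelian varieties of
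dimension at most $2$, one has $\Hg(S\times S')=\Hg(S)\times\Hg(S')$ by
\cite[Theorem 0.1(iv)]{MZ}. If $S'$ were not isogenous to $S$, some element of
$\fg$ would thus act trivially on $H^1(A)$ and not on $H^1(B)$. This is
impossible, as $q_A$ and $q_B$ have the same kernel. So $B$ is isogenous to $A$.

By Lemma \ref{lem:factors}, we may now suppose that the pairwise non-isogenous
simple factors $S_1,\dots,S_r$ of $A\times B$ are all in $\cE$. We claim that
$\Hg(A\times B)=\prod\Hg(S_i)$. For elliptic curves without CM, the Hodge group
of the product is a product of copies of $SL_2$ \cite{Im}. If $S_i$ has CM by
$K_i$, the field $K_i$ determines $S_i$ up to isogeny, since its Galois group is
transitive on CM types. The rational character space of the torus $\Hg(S_i)$ is
the faithful irreducible rational representation of $\mathrm{Gal}(K_i/\QQ)$.
These Galois modules are pairwise non-isomorphic, so a subtorus of the product
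that surjects onto each factor is the whole product. Finally, a semisimple group
and a torus have no common non-trivial quotient. This proves the claim.

On the Lie algebra of $\Hg(S_i)$, the form $q_A$ equals the non-zero form
$q_{S_i}$ times the multiplicity of $S_i$ in $A$. Since $q_A=q_B$, the
multiplicities in $A$ and $B$ agree.
\end{proof}

\section{Symplectic pairs and Fourier--Mukai partners}\label{sec:sympl}

\begin{thm}\label{thm:sympl}
Let $(A,G)$ and $(B,H)$ be algebraic symplectic primitive pairs of dimension
$2m$, with birational quotients. There are Fourier--Mukai partners $S,S'$ such
that $A\approx S^m$ and $B\approx S'^m$.
\end{thm}

\subsection{The abelian surface of a symplectic pair}

Let $(A,G)$ be as in the theorem, with symplectic form $\sigma$, and let $Z$ be a
smooth projective model of $A/G$. Fix $g\in J$ and put $S=A_g$.

\begin{lem}\label{lem:surface}
The variety $S$ is a surface and $A\approx S^m$. There is an injective morphism
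of Hodge structures $\rho:T^2(Z)\to T(S)$, with image of bounded index, such that
\begin{equation}\label{eq:fujiki}
\int_Z\beta^{2m}=e\,(\rho\beta\cdot\rho\beta)^m\quad\text{for all }
\beta\in T^2(Z),
\end{equation}
where $e$ lies in a finite subset of $\QQ^*$ depending only on $m$.
\end{lem}

\begin{proof}
The finite group $G$ lies in a compact symplectic group. So $V$ is a vector space
over Hamilton's quaternions, on which $G$ acts by linear isometries. The
eigenvalues of $h\in J$ come in conjugate pairs, hence $V_h$ is a quaternionic
line. In particular $A_h$ is a surface, on which $\sigma$ is non-zero.

Join $h,h'\in J$ by an edge if $V_h$ and $V_{h'}$ are not orthogonal. In that
case $h'-1:V_h\to V_{h'}$ is a non-zero map of quaternionic lines, and gives an
isogeny $A_h\to A_{h'}$ of bounded degree. The sum of the $V_h$ over a connected
component of this graph is $G$-stable with trivial determinant, so the graph is
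connected. Thus $A_h\approx S$ for all $h\in J$. Choosing $h_1,\dots,h_m\in J$
with $V=\bigoplus V_{h_i}$, we get $A\approx S^m$.

Let $T\subset H^2(A,\ZZ)^G$ be the smallest primitive sub-Hodge structure whose
complexification contains $\sigma$. Resolving the rational map $A\dashrightarrow
Z$ gives maps $f^*:T^2(Z)\to T$ and $f_*:T\to T^2(Z)$. The first is an
isomorphism over $\QQ$ and $f_*f^*=|G|$, so its image contains $|G|T$. Consider
the restriction $\mathrm{res}:T\to T(S)$, which is onto over $\QQ$, and
\[
u:T(S)\to H^2(A,\ZZ)^G,\qquad u(\alpha)=\sum_{h\in G}h^*(g-1)^*\alpha .
\]
We have $u(\mathrm{res}\,\sigma)=c\sigma$ for a scalar $c$. Since
$\sigma((g-1)x,(g-1)y)=\sigma((2-g-g^{-1})x,y)$, taking traces gives
$c=|G|(2-\zeta-\bar\zeta)/m$, where $\zeta,\bar\zeta$ are the eigenvalues of $g$
on $V_g$. The number $c$ is positive and bounded, and it is rational because
$2(\zeta+\bar\zeta)$ is the trace of $g$ on $H_1(S,\QQ)$. By minimality of $T$ we
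get $u\circ\mathrm{res}=c$ on $T$. So $c$ is an integer, $\mathrm{res}$ is
injective, and its image contains $cT(S)$. We put $\rho=\mathrm{res}\circ f^*$.

It remains to prove the Fujiki type relation \eqref{eq:fujiki}. Let $\alpha_0$ be
a $G$-invariant polarization. Write $\alpha\in H^2(A,\QQ)^G$ as
$\alpha_0(b\,\cdot,\cdot)$, with $b\in\End_G(\Lambda_\QQ)$. The operator $b$
preserves the spaces $(h-1)\Lambda_\QQ$, $h\in J$, and commutes with the
isomorphisms between them given by the edges of the graph. Hence
$\det b=\det(b\,|\,(g-1)\Lambda_\QQ)^m$. In terms of Pfaffians, this says that
the polynomials $\int_A\alpha^{2m}$ and $(\int_S\alpha^2)^m$ have proportional
squares. So they are proportional. Up to sign, their ratio depends only on
$(\Lambda,G)$ and $g$. We conclude with
$\int_A(f^*\beta)^{2m}=|G|\int_Z\beta^{2m}$.
\end{proof}

\subsection{Hodge isometries with bounded denominators}

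\begin{lem}\label{lem:witt}
For every integer $N\geq1$ there is an integer $N'$ with the following property.
Let $S,S'$ be abelian surfaces and $\phi:T(S')_\QQ\to T(S)_\QQ$ a Hodge isometry
such that $N\phi$ and $N\phi^{-1}$ are integral. Then $S$ has an isogeny of
degree at most $N'$ onto a Fourier--Mukai partner of $S'$.
\end{lem}

\begin{proof}
Oriented bases identify $H^2(S,\ZZ)$ and $H^2(S',\ZZ)$ with the even unimodular
lattice $L=\bigwedge^2\ZZ^4$ of signature $(3,3)$. Let $v=(v_1,\dots,v_r)$ be a
basis of $T(S')$ and $w=\phi(v)$.

Fix a prime $p\,|\,N$ and put $L_p=L\otimes\ZZ_p$. Let $F$ be the variety of
linearly independent $r$-tuples in $L\otimes\QQ_p$, and $P\subset F\times F$ the
variety of couples with the same Gram matrix. The Gram map is a submersion, so
$P$ is smooth over $F$. By Witt's theorem, the map
\[
O(L\otimes\QQ_p)\times F\to P,\qquad(\gamma,x)\mapsto(x,\gamma x)
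\]
is onto, on $\QQ_p$-points and on geometric points. Over each point of $F$ it is
an orbit map. So it is a submersion, and it is open on $\QQ_p$-points.

The tuples $v$ and $Nw$ are integral, and each spans a sub-lattice whose index in
its saturation divides $N^{2r}$. These conditions define a compact subset of
$P(\QQ_p)$. For $k\geq0$, the isometries $\gamma$ with $p^k\gamma^{\pm1}$
integral form an open set, and these sets exhaust the orthogonal group. By
compactness there is an isometry $\gamma_p$ with $\gamma_pv=w$ and
$p^k\gamma_p^{\pm1}$ integral, where $k$ depends only on $N$.

Let $L'\subset H^2(S,\QQ)$ be the lattice whose completion is $\gamma_pL_p$ for
$p\,|\,N$ and $L_p$ for the other primes. It is even and unimodular, and it lies
in a finite set of lattices of $L_\QQ$ depending only on $N$. Checking at each
prime, we find $L'\cap T(S)_\QQ=\phi(T(S'))$.

The lattice $L'$ is isometric to $L$, and $L$ has an isometry of determinant
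$-1$. So $L'=\gamma L$ with $\gamma\in SO(L_\QQ)$. The group $SO(L_\QQ)$ is the
quotient of $\{(\delta,t)\in GL_4\times\mathbb{G}_m\,|\,\det\delta=t^2\}$ by
$\mathbb{G}_m$, through $(\delta,t)\mapsto t^{-1}\bigwedge^2\delta$. By Hilbert's
Theorem 90, $\gamma$ comes from a rational point $(\delta,t)$; we fix one for
each of the finitely many $L'$. Let $S''$ be the abelian surface with
$H^1(S'',\ZZ)=\delta\ZZ^4\subset H^1(S,\QQ)$. There is an isogeny $S\to S''$ of
degree bounded in terms of $N$. Multiplication by $t$ is a Hodge isometry
$L'\to H^2(S'',\ZZ)$, so $T(S'')$ is Hodge isometric to $T(S')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sympl}]
Apply Lemma \ref{lem:surface} to both pairs, with the same $Z$. We obtain
surfaces $S,S'$ and a Hodge isomorphism
$\phi=\rho\rho'^{-1}:T(S')_\QQ\to T(S)_\QQ$ such that $\phi$ and $\phi^{-1}$ have
bounded denominators. By \eqref{eq:fujiki}, $\phi$ multiplies the quadratic form
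by a rational number $\lambda$ that lies in a finite set. Evaluating on the real
part of a holomorphic $2$-form gives $\lambda>0$; write $\lambda=a/b$ in lowest
terms. Pull-back by an isogeny multiplies the intersection form by the degree. So
after replacing $S'$ and $S$ by covers of degree $a$ and $b$ respectively, $\phi$
becomes an isometry, still with bounded denominators. Lemma \ref{lem:witt}
concludes the proof.
\end{proof}

\section{Families of quotients without holomorphic $2$-forms}\label{sec:moduli}

To bound the degree of the isogenies for the remaining factors, we show that
birationality of the quotients is an algebraic condition on the parameters.

\subsection{Birational equivalence in families}

A \emph{$K$-trivial variety} is here a projective variety with canonical
singularities and torsion canonical class. Families are flat and projective, over
bases of finite type. We use the following standard consequences of the
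deformation invariance of canonical singularities \cite{Ka2} and of the fact that
a numerically trivial canonical class is torsion \cite[8.2]{Ka1}. Being
$K$-trivial is an open condition in a family. If $\cX$ is a family of $K$-trivial
varieties over a smooth curve, then near each fiber $X_0$ the total space is
canonical, $K_\cX\sim_\QQ0$, and the pair $(\cX,X_0)$ is purely log terminal
(plt).

\begin{prop}\label{prop:constructible}
Let $\cX\to M$ and $\cX'\to M'$ be families of $K$-trivial varieties, with
$H^2(X_s,\cO)=0$ for all $s\in M$. The set $R$ of couples $(s,s')$ such that
$X_s$ is birational to $X'_{s'}$ is constructible in $M\times M'$.
\end{prop}

We need three lemmas. The first is a variant of the Matsusaka--Mumford theorem
\cite{MM}, the second is essentially due to Serebrennikov \cite{Se}, and the
third adapts the deformation of flops of Koll\'ar and Mori \cite{KM}. We prove
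them in the form we use. The first two need no hypothesis on $H^2(\cO)$.

\begin{lem}\label{lem:closed}
The set $R$ is a countable union of closed subsets.
\end{lem}

\begin{proof}
The graphs of birational maps between fibers are parametrized by countably many
subvarieties of a relative Hilbert scheme. So it suffices to show that two
families $\cX,\cX'$ over a smooth pointed curve $(\Sigma,0)$ that are birational
over $\Sigma$ have birational central fibers. Near these fibers, generators of a
common multiple of $K_\cX$ and $K_{\cX'}$ differ by a function on $\Sigma$. Let
$t$ be a parameter at $0$. For divisorial valuations $v$ over $0$, the log
discrepancies therefore satisfy
\[
a(v;\cX,X_0)-a(v;\cX',X_0')=c\,v(t),
\]
with $c$ constant. Taking $v=X_0$ gives $c\leq0$, and taking $v=X_0'$ gives
$c\geq0$. Hence $a(X_0';\cX,X_0)=0$. As $(\cX,X_0)$ is plt, $X_0$ and $X_0'$
define the same valuation.
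\end{proof}

\begin{lem}\label{lem:fibre}
For each $s\in M$, the fiber $R_s$ is closed in $M'$.
\end{lem}

\begin{proof}
We may suppose that $M'$ is irreducible and that $R_s$ is dense. By Lemma
\ref{lem:closed}, it is enough to show that $R_s$ contains a non-empty open set.
So we may shrink $M'$ and take finite covers. We can then suppose that $M'$ is
smooth and that the index one covers of the fibers have a simultaneous projective
resolution, with fibers $Z_t$ of dimension $n$ and $h^{n,0}(Z_t)=1$.

For $t\in R_s$ the varieties $Z_t$ are birational to each other, so $T^n(Z_t)$ is
Hodge isometric to a fixed lattice $T$, which is irreducible over $\QQ$. It lies
in the primitive cohomology. The inclusions are integral Hodge classes, of a
fixed positive norm, in the polarized variation
$\Hom(T,H^n_{\mathrm{prim}}(Z_t))$. By \cite[Theorem 1.1]{CDK}, the integral
Hodge classes of a given norm form an algebraic variety, finite over $M'$. As
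$R_s$ is dense, one of its components dominates $M'$. After a further cover and
shrinking, we get a flat non-zero morphism of Hodge structures $T\to H^n(Z_t)$.
It is injective, so the line $H^{n,0}(Z_t)$ is flat. By the infinitesimal Torelli
theorem of Kawamata \cite{Ka1}, in the form of
\cite[Proposition 2.1 and Theorem 2.2]{Am}, a family of $K$-trivial varieties for
which this line is flat has isomorphic fibers over a dense open set. That open
set meets $R_s$, hence is contained in it.
\end{proof}

\begin{lem}\label{lem:deform}
Let $\pi:\cY\to(\Sigma,0)$ be a family of $K$-trivial varieties over a smooth
curve. Suppose that $Y=Y_0$ is $\QQ$-factorial and terminal, with $H^2(Y,\cO)=0$.
Let $X'\subset\PP^N$ be $K$-trivial and birational to $Y$. Over an \'etale
neighborhood of $0$, there is a family in $\PP^N$ with central fiber $X'$, whose
fibers are birational to those of $\cY$.
\end{lem}

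\begin{proof}
We pass freely to \'etale neighborhoods of $0$. Canonical singularities are
rational, so all the central fibers below have $H^2(\cO)=0$, and their line
bundles extend to the families. Let $Y'\to X'$ be a crepant $\QQ$-factorial
terminal model \cite{BCHM}. By \cite[Theorem 1]{Ka3}, the map
$Y\dashrightarrow Y'$ is a sequence of flops. We deform each flop in turn, and
then the morphism $Y'\to X'$.

$\bullet$ Let $f:Y\to Z$ be a birational morphism onto a $K$-trivial variety, and
$L$ a very ample line bundle on $Z$. Extend $f^*L$ to $\cL$ on $\cY$. By
Kawamata--Viehweg vanishing, $H^1(Y,f^*L^k)=0$ for $k\geq1$, so all sections of
$f^*L^k$ extend. Thus $f$ extends to a morphism from $\cY$ to the flat family
$\cZ=\mathrm{Proj}\bigoplus\pi_*\cL^k$, whose central fiber is $Z$. This morphism
is an isomorphism near each point where $f$ is one. So it is birational on the
fibers, and it is small if $f$ is small.

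$\bullet$ Let $Y\to Z\leftarrow Y^+$ be a flop; then $Z$ is terminal. Let $D$ be
a Cartier divisor on $Y$ whose transform on $Y^+$ is ample over $Z$. Extend its
class to $\cY$ and push it forward to a Weil divisor $\cD$ on $\cZ$. Since $\cZ$
is canonical, the algebra $\bigoplus\cO_\cZ(k\cD)$ is finitely generated
\cite{BCHM}. It defines a small morphism $\cY^+\to\cZ$ on which the transform of
$\cD$ is relatively ample. The pair $(\cY^+,Y_0^+)$ is crepant over $(\cZ,Z)$,
hence plt. So the Cartier divisor $Y_0^+$ is normal and crepant over $Z$. As $Z$
is terminal, $Y_0^+\to Z$ is small. The transform of $D$ is ample over $Z$ on
both $Y_0^+$ and $Y^+$, hence $Y_0^+\simeq Y^+$.

We obtain a family with central fiber $X'$. The bundle $\cO_{X'}(1)$ extends, and
so do its sections, because $H^1(X',\cO(1))=0$. They embed the family near $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constructible}]
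By Noetherian induction, we may replace $M$ by a smooth irreducible finite cover
of an open subset. Spreading out a crepant $\QQ$-factorial terminal model of the
geometric generic fiber, we may then suppose that all the $X_s$ are terminal and
$\QQ$-factorial. Here we use that $\QQ$-factoriality is open in families with
rational singularities that are smooth in codimension $2$
\cite[Theorem 12.1.10]{KM}. After stratifying $M'$, the second family is pulled
back from the open subset $\cH$ of a Hilbert scheme of $\PP^N$ that parametrizes
$K$-trivial varieties with a given Hilbert polynomial. So we may suppose that
$M'=\cH$.

Write $R=\bigcup R_i$ as a countable union of irreducible closed sets, by Lemma
\ref{lem:closed}. We claim that those which dominate $M$ already cover $R$. This
is clear if $M$ is a point. Otherwise, let $(s,s')\in R$. Choose a smooth curve
through $s$ that is not contained in the closure of the image of any non-dominant
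$R_i$. By Lemma \ref{lem:deform}, an \'etale neighborhood of $s$ in this curve
lifts to an irreducible curve in $R$ through $(s,s')$. By countability the lift
lies in a single $R_i$, which must dominate $M$. This proves the claim, and we
discard the other $R_i$.

For a finite set $I$ of indices, put $R_I=\bigcup_{i\in I}R_i$. If
$R_k\not\subset R_I$, the image of $R_k\setminus R_I$ contains a dense open
subset of $M$. Choose a point $s$ in all these countably many open sets. By Lemma
\ref{lem:fibre}, $R_s$ is closed, so each of its finitely many components lies in
some $(R_i)_s$. Thus $R_s=(R_I)_s$ for a finite set $I$. By the choice of $s$, we
get $R=R_I$.
\end{proof}

\subsection{The uniform bound}

\begin{lem}\label{lem:family}
The pairs of dimension $n$ without invariant holomorphic $2$-form are the fibers
of an algebraic family of pairs over a base $M$ of finite type, in which each
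abelian variety occurs finitely many times.
\end{lem}

\begin{proof}
Fix the integral representation $(\Lambda,G)$. The $G$-invariant complex
structures on $\Lambda_\RR$ form a real algebraic set, which has finitely many
connected components. On each component the complex representation $V$ is
constant. If it has no invariant $2$-form, every invariant alternating form on
$\Lambda$ is of type $(1,1)$ on the whole component. An invariant polarization at
one point is then a polarization at every point, since its signature is constant.
So our pairs have an invariant polarization $\lambda$ of bounded degree.

Let $N\geq3$ be a common multiple of the possible orders of $G$. As $N$ kills
$H^1(G,A)$, we have $G\subset A[N]\rtimes\Aut(A,\lambda)$ for a suitable origin.
Consider the fine moduli space of polarized abelian varieties of bounded degree
with a level $N$ structure. The group scheme $A[N]\rtimes\Aut(A,\lambda)$ is
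finite over it, and becomes constant after a stratification and finite \'etale
covers. Take one copy of each resulting connected base for each subgroup. On each
copy the representation $V$ is constant. So is the set of elements having a fixed
point, because the fixed schemes are smooth and proper over the base. We let $M$
be the union of the copies whose fibers are pairs of the required kind. The last
assertion holds because an abelian variety has finitely many polarizations of
each degree up to automorphisms \cite{NN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The quotients $A_s/G_s$, $s\in M$, form a family of $K$-trivial varieties with
$H^2(\cO)=0$. By Proposition \ref{prop:constructible}, the set
$R\subset M\times M$ of couples with birational quotients is a finite union of
irreducible locally closed subsets $R_i$.

By Theorem \ref{thm:isogeny}, $A_s$ and $A_{s'}$ are isogenous for every
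$(s,s')\in R_i$. The scheme of homomorphisms between the two abelian schemes over
$R_i$ is a countable union of finite $R_i$-schemes, on each of which the degree
is constant. By countability, one of those that parametrize isogenies surjects
onto $R_i$. Hence $A_s\approx A_{s'}$ on all of $R$.

For fixed $s$ there are therefore finitely many possibilities for $A_{s'}$, and
by Lemma \ref{lem:family} finitely many for $s'$. The projection $R\to M$ has
finite fibers and $R$ is constructible, so their cardinality is bounded.
\end{proof}

\section{Number of Kummer structures}\label{sec:number}

\subsection{The tori of the Kummer structures, finiteness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:decomp}. If $A_i$ is not algebraic, then
$A_i\simeq B_i$ by Proposition \ref{prop:nonalg}. If $(A_i,G_i)$ has no invariant
$2$-form, then $A_i\approx B_i$ by Theorem \ref{thm:uniform}. Let $C$ be the
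product of $C_0$ and of the factors $A_i$ of these two kinds. The other pairs are
algebraic and symplectic, and Theorem \ref{thm:sympl} provides the surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The tori are isogenous by Theorem \ref{thm:isogeny}. Fix a Kummer structure
$(A,G)$ and let $(B,H)$ vary. In Proposition \ref{prop:decomp} there are finitely
many possibilities for $C_0$ and for the $(A_i,G_i)$. In the first two cases
above we have $B_i\approx A_i$. In the symplectic case, the proof of Theorem
\ref{thm:sympl} gives $B_i\approx S'^m$, where $S'$ is a Fourier--Mukai partner
of a surface $S\approx(A_i)_g$, with $g\in G_i$. In all cases there are finitely
many possibilities for $B_i$, hence for $B$.

Fix $B=V'/\Lambda'$. The group $\End(B)^*$ is arithmetic, so it has finitely many
conjugacy classes of finite subgroups \cite[Theorem 4.3]{PR}. The affine actions
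with a given linear part $H$, up to conjugation by translations, are classified
by the finite group $H^1(H,B)\simeq H^2(H,\Lambda')$.
\end{proof}

\begin{rem}
For every $n\geq2$, the Fourier--Mukai partners cannot be removed from Theorem
\ref{thm:main}, nor the hypothesis $h^{2,0}=0$ from Theorem \ref{thm:uniform}. By
\cite{HLOY} there are abelian surfaces $S$ with arbitrarily many partners $S'$.
Take an abelian variety $C$ of dimension $n-2$ with $\Hom(S,C)=0$. The tori
$C\times S'$ are pairwise non-isomorphic and all give Kummer structures on
$C\times\mathrm{Km}(S)$, whereas only a bounded number of tori satisfy
$B\approx C\times S$.
\end{rem}

\subsection{Two Kummer structures on Beauville's threefold}

Let $E$ be the elliptic curve $y^2=x^3+1$ and $A=E^3$, with coordinates
$(x_i,y_i)$. Let $G$ be the group of order $3$ that multiplies the three $x_i$ by
the same cube root of unity. The crepant resolution $X_3$ of $A/G$ is the rigid
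Calabi--Yau threefold of \cite{Be}. Let $K\simeq(\ZZ/2\ZZ)^2$ be the group that
changes the signs of an even number of the $y_i$.

\begin{prop}\label{prop:example}
The pairs $(A,G)$ and $(A,G\times K)$ are both Kummer structures on $X_3$.
Moreover $X_3$ has a birational automorphism of infinite order, no non-trivial
power of which lifts to $A$ through $A\to A/G$.
\end{prop}

\begin{proof}
Put $a=x_2/x_1$, $b=x_3/x_1$ and $s=x_1^3$. The field $\CC(A)^G$ is the function
field, over $k=\CC(a,b)$, of the smooth projective curve $D$ defined by
\[
y_1^2=1+s,\qquad y_2^2=1+a^3s,\qquad y_3^2=1+b^3s .
\]
This is a $(\ZZ/2\ZZ)^3$-cover of the $s$-line branched over four points, so it
has genus $1$. We take as origin the $k$-point $P$ with $s=0$ and all $y_i=1$.
The inertia groups are generated by changes of one or three signs, so $K$ acts
freely. It is therefore the group of translations by $D[2]$, and multiplication
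by $2$ gives $D/K\simeq D$ over $k$. Hence $\CC(A)^{G\times K}\simeq\CC(A)^G$.

Let $Q$ be the $k$-point with $s=0$ and all $y_i=-1$. The curve $D/K$ has the
equation $y^2=(1+s)(1+a^3s)(1+b^3s)$. For its usual group law, $P$ and $Q$ map to
the opposite points $(0,\pm1)$. Every complex elliptic curve with a point not
killed by $2$ is a specialization of this cubic with the point $(0,1)$. So that
point has infinite order, and so does the translation $\tau$ of $D$ by $Q$. It is
a birational automorphism of $X_3$ that fixes $a$ and $b$. A lift to $A$ of a
power of $\tau$ would preserve the sum of the polar divisors of $a$ and $b$. That
divisor is ample, so the lift would have finite order.
\end{proof}

\subsection{Concluding remark}

The bounds of Sections \ref{sec:junior} and \ref{sec:sympl} come from finite
lists of lattices. Those of Section \ref{sec:moduli} come from a Noetherian
argument, and we have no explicit value for $c(n)$ or $c'(n)$. Already for $n=3$,
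it would be interesting to know the largest number of Kummer structures on a
strict Calabi--Yau threefold.

\end{document}
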